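\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\Sph}{\mathbf S}
\newcommand{\M}{\mathcal M}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[Minkowski's inequality under weak pinching]
{Minkowski's inequality\\in weakly pinched Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Minkowski's sharp lower bound for the total mean curvature of
convex hypersurfaces in Cartan--Hadamard $n$-manifolds with
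$\lambda_n$-pinched curvature, where $\lambda_n$ tends to zero like
$(\log n)/n$. Thus any pinching suffices when the dimension is large,
and one pinching constant serves for all dimensions. The lower bound
is needed only for the Ricci curvature. The proof runs inverse mean
curvature flow through a thin shell around the hypersurface, and
compares the volume swept out with the hyperbolic isoperimetric profile.
\end{abstract}


\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $M^n$ be a Cartan--Hadamard manifold, so that $M$ is complete,
simply connected, and has sectional curvature $K\leq0$. By a convex
hypersurface $\Gamma\subset M$ we mean a smooth hypersurface which
bounds a compact convex set $\Omega$. Its total mean curvature is
$\M(\Gamma)\coloneqq\int_\Gamma H$, where $H$ is the sum of the
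principal curvatures. When $M=\R^n$, Minkowski's inequality
\cite{minkowski,schneider} says that spheres minimize $\M$ among convex
hypersurfaces of a given area $|\Gamma|$:
\begin{equation}\label{eq:M}
\M(\Gamma)\geq(n-1)\,|\Sph^{n-1}|^{\frac1{n-1}}\,|\Gamma|^{\frac{n-2}{n-1}}.
\end{equation}
Among the Alexandrov--Fenchel inequalities, this is the one which comes
right after the isoperimetric inequality. The latter is now known in
every Cartan--Hadamard manifold \cite{openai,adnr,lytchak}, so it is
natural to ask whether the same is true of \eqref{eq:M}. Ghomi and
Spruck \cite{gs-minkowski} showed that it is when $n=3$. We prove
\eqref{eq:M} in all higher dimensions, under a pinching condition which
becomes arbitrarily weak as $n$ grows. Throughout, $C$ denotes a
positive absolute constant, not always the same one.

\begin{theorem}\label{thm:pinched}
There are numbers $\lambda_n>0$, $n\geq4$, with
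$$
\sup_n\lambda_n<1,
\qquad\qquad
\lambda_n\leq C\,\frac{\log n}{n},
$$
which have the following property. If $M^n$ is a Cartan--Hadamard
manifold with $-b^2\leq K\leq-\lambda_nb^2$ for some $b>0$, then every
convex hypersurface $\Gamma\subset M$ satisfies \eqref{eq:M}, with
strict inequality. Furthermore, the hypothesis $K\geq-b^2$ may be
weakened to $\Ric\geq-(n-1)b^2$.
\end{theorem}

No restriction is placed on the size or shape of $\Gamma$, and small
geodesic spheres show that the constant in \eqref{eq:M} cannot be
improved. Theorem~\ref{thm:pinched} follows from a comparison with
hyperbolic space. Define the \emph{area radius} and the \emph{average
curvature} of $\Gamma$ by
$$
\rho\coloneqq\left(\frac{|\Gamma|}{|\Sph^{n-1}|}\right)^{\frac1{n-1}},
\qquad\qquad
h\coloneqq\frac{\M(\Gamma)}{(n-1)|\Gamma|}.
$$
Then \eqref{eq:M} reads $h\geq1/\rho$, while geodesic spheres in the
space of constant curvature $-a^2$ satisfy $h^2=\rho^{-2}+a^2$.

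\begin{theorem}\label{thm:main}
For $n\geq4$, let $M^n$ be a Cartan--Hadamard manifold with
\begin{equation}\label{eq:curv}
K\leq-a^2,
\qquad\qquad
\Ric\geq-(n-1)b^2,
\end{equation}
where $0\leq a\leq b$. Then every convex hypersurface
$\Gamma\subset M$ satisfies
\begin{equation}\label{eq:main}
h^2\geq\frac1{\rho^2}+a^2-\frac{5b^2}{2(n-1)}-C\,\frac{\log n}{n}\,(b^2-a^2).
\end{equation}
\end{theorem}

The two error terms in \eqref{eq:main} do not depend on $\Gamma$, and
tend to zero as $n\to\infty$ with $a$ and $b$ fixed. We also obtain the
inequality between total mean curvature and volume, and an inequality
of Brunn--Minkowski type for area.

\begin{corollary}\label{cor:volume}
Let $M$ and $\Gamma$ be as in Theorem~\ref{thm:pinched}, and
$B\subset\R^n$ be a ball with the same volume as $\Omega$. Then
$\M(\Gamma)>\M(\partial B)$. Furthermore, the outer parallel
hypersurface of $\Gamma$ at distance $t>0$ has area radius greater than
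$\rho+t$.
\end{corollary}

With a smaller constant, \eqref{eq:M} holds in every Cartan--Hadamard
manifold, by the Sobolev inequality of Hoffman and Spruck
\cite{hoffman-spruck}. The sharp result for $n=3$
\cite{gs-minkowski}, which was refined by Hong \cite{hong}, is proved
by shrinking $\Gamma$ to a point with harmonic mean curvature flow.
That argument depends on the sharp lower bound for the total
Gauss--Kronecker curvature. Ghomi \cite{ghomi-pinched}, whose paper was
our starting point, obtained this bound in pinched manifolds for
hypersurfaces of small diameter, and for all convex hypersurfaces when
$n=4,5$ and the pinching is tight. Ghomi and Stavroulakis
\cite{ghomi-stavroulakis} then proved it for $n=4$, for symmetric and
locally conformally flat spaces, and under pointwise
$(n-2)/(n+1)$-pinching. The last constant tends to $1$, whereas ours
tends to $0$, and we make no use of total curvature. See
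\cite{gs-total} for other estimates of $\M$ in Cartan--Hadamard
manifolds, \cite{andrews-hu-li} for hyperbolic space, and \cite{bfm}
for nonnegative Ricci curvature. We do not settle whether
\eqref{eq:M} holds with no pinching at all; see
Note~\ref{note:obstruction}.

The proof has two parts. In $\R^n$, one obtains \eqref{eq:M} by
following inverse mean curvature flow to infinity
\cite{huisken-ilmanen,guan-li,afm}. Negative Ricci curvature spoils the
monotonicity on which this method rests, so we stop the flow at a time
of order $\log n$. By then the area has grown by a power of $n$, but
the area radius has grown only by a fraction of order $(\log n)/n$, and
the Ricci term has had little effect. If $h$ were too small, the flow
would by this time sweep out more volume than the hyperbolic
isoperimetric inequality allows (Section~\ref{sec:flow}). This gives
\eqref{eq:main} up to one more term, which is proportional to the
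isoperimetric deficit of $\Omega$, and matters only when $b\rho$ is
very small. The second part of the proof shows that a small
hypersurface which nearly attains equality in \eqref{eq:M} has
isoperimetric deficit at most $n^Cb^2\rho^2$. For this we bound its
diameter (Section~\ref{sec:diameter}), prove a linear comparison of the
two deficits in $\R^n$ (Section~\ref{sec:euclid}), and transfer that
comparison to $M$ (Section~\ref{sec:small}). It is essential that all
constants in the second part be polynomial in $n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $n\geq4$,
$$
m\coloneqq n-1,
$$
and $(M^n,g)$ is a Cartan--Hadamard manifold which satisfies
\eqref{eq:curv}. We write $X\lesssim Y$, or $Y\gtrsim X$, if
$X\leq n^CY$, and $X=O(Y)$ if $|X|\lesssim Y$. Averages are denoted by
$\fint$, and $\omega_k$ is the volume of the unit ball in $\R^k$. The
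outward unit normal and the shape operator of a hypersurface are
denoted by $\nu$ and $A$, and $H^+\coloneqq\max\{H,0\}$.

\subsection{Comparison estimates}
By \eqref{eq:curv}, $-mb^2\leq K\leq0$. So the distance $r$ from a
point of $M$ is a convex function, and the Laplacian and Hessian
comparison theorems give
\begin{equation}\label{eq:comparison}
\frac mr\leq\Delta r\leq\frac mr+mb,
\qquad\qquad
g\leq\nabla^2\frac{r^2}2\leq(1+mb^2r^2)\,g.
\end{equation}
We will often use the first variation formula
\begin{equation}\label{eq:first}
\int_\Gamma\diver_\Gamma X=\int_\Gamma H\langle X,\nu\rangle,
\end{equation}
where $X$ is a Lipschitz vector field along a closed hypersurface
$\Gamma$.

\subsection{The isoperimetric inequality}
For $S>0$, set
$$
\rho(S)\coloneqq\big(S/|\Sph^m|\big)^{1/m},
\qquad\qquad
q(S)\coloneqq\sqrt{\rho(S)^{-2}+a^2}.
$$
In the simply connected $n$-dimensional space form of curvature $-a^2$,
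a geodesic sphere of area $S$ has mean curvature $mq(S)$. Let $V_a(S)$
be the volume which it encloses. Since $q$ is decreasing,
\begin{equation}\label{eq:profile}
V_a'(S)=\frac1{mq(S)},
\qquad
V_a(S)\leq\frac S{mq(S)},
\qquad
V_a(S)\leq V_0(S)=\omega_n\rho(S)^n.
\end{equation}
We need the recent solution of the generalized Cartan--Hadamard
conjecture.

\begin{theorem}[\cite{openai,adnr}]\label{thm:iso}
In a Cartan--Hadamard manifold with $K\leq-a^2$, every bounded set $E$
of finite perimeter $|\partial E|$ satisfies $|E|\leq V_a(|\partial E|)$.
\end{theorem}

\subsection{Enclosing area}
A \emph{smooth domain} is a nonempty bounded open set $U\subset M$ with
smooth boundary. It need not be connected. Its \emph{enclosing area}
$P(U)$ is the infimum of $|\partial E|$ over all smooth domains
$E\supset\overline U$. By Theorem~\ref{thm:iso}, $|U|\leq V_a(P(U))$.

\begin{lemma}\label{lem:enclosing}
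Let $\Gamma=\partial\Omega$ be a convex hypersurface, and
$U\subset\Omega$ be a smooth domain. Then
$|\Gamma\cap\overline U|\leq P(U)\leq|\Gamma|$. In particular, the
interior of $\Omega$ has enclosing area $|\Gamma|$.
\end{lemma}

\begin{proof}
The outer parallel hypersurfaces of $\Gamma$ give the upper bound. If
$E\supset\overline U$, then the outward normal ray from each point of
$\Gamma\cap\overline U$ meets $\partial E$. So the image of
$\partial E$ under the nearest point projection onto $\Omega$ contains
$\Gamma\cap\overline U$. As this projection is $1$-Lipschitz, the lower
bound follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inverse Mean Curvature Flow for a Finite Time}\label{sec:flow}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The main estimate of this section does not require convexity.

\begin{proposition}\label{prop:flow}
Let $U\subset M$ be a smooth domain, and set
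$$
P\coloneqq P(U),
\qquad
q\coloneqq q(P),
\qquad
h\coloneqq\frac1{mP}\int_{\partial U}H^+,
\qquad
\eta\coloneqq1-\frac{|U|}{V_a(P)}.
$$
Then, for every $\tau>0$,
\begin{equation}\label{eq:flow}
h\geq q-\frac{e^{\tau/m}}{e^\tau-1}\,\eta q-\frac{b^2\eta}{mq}
-\frac{b^2-a^2}{2q}\big(e^{2\tau/m}-1\big).
\end{equation}
\end{proposition}

Note that $0\leq\eta\leq1$. Since $h^2\geq q^2+2q(h-q)$, it follows that
\begin{equation}\label{eq:flow2}
h^2\geq q^2-\frac{2e^{\tau/m}}{e^\tau-1}\,\eta q^2-\frac{2b^2}{m}
-(b^2-a^2)\big(e^{2\tau/m}-1\big).
\end{equation}
Adding to $U$ the bounded components of its complement does not change
$P$, and does not increase $h$ or $\eta$. So we assume for the rest of
this section that $M\setminus\overline U$ is connected. Set
$\gamma\coloneqq1-1/m$.

\subsection{Volume and total mean curvature along the flow}
In the next lemma, $V(t)$ and $\mu(t)$ play the roles of the enclosed
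volume and the total mean curvature at time $t$ of the weak inverse
mean curvature flow of $\partial U$ \cite{huisken-ilmanen}. We
construct them by Moser's $p$-harmonic approximation \cite{moser}. The
computation is a variant of the monotonicity formulas in
\cite{afm,bfm}, in which we retain the Ricci term.

\begin{lemma}\label{lem:flow}
There exist a nondecreasing function $V\geq|U|$ and a measurable
function $\mu\geq0$ on $(0,\tau)$ such that, for almost every $t$,
\begin{gather}
V(t)\leq V_a(Pe^t),
\qquad\qquad
\mu(t)V'(t)\geq(Pe^t)^2,\label{eq:V}\\
e^{-\gamma t}\mu(t)\leq mPh+mb^2\left(e^{-\gamma t}V(t)-|U|
+\gamma\int_0^te^{-\gamma s}V(s)\,ds\right).\label{eq:mu}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: The approximation.} Choose a ball
$B_{r_0}(o)\supset\overline U$, and let $B$ be the concentric ball of
radius $r_0e^{\tau+2}+1$. For $p>1$ close to $1$, let $u$ be the
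$p$-harmonic function on $B\setminus\overline U$ with $u=1$ on
$\partial U$ and $u=0$ on $\partial B$. It is $\mathcal C^1$ up to the
boundary \cite{lieberman}, and smooth wherever $\nabla u\neq0$. Set
$w\coloneqq(1-p)\log u$ and $Q\coloneqq|\nabla w|$. Then
\begin{equation}\label{eq:w}
\diver\big(Q^{p-2}\nabla w\big)=Q^p.
\end{equation}
By \eqref{eq:comparison}, $(r/r_0)^{-(n-p)/(p-1)}$ is
$p$-superharmonic, where $r\coloneqq\dist(o,\cdot)$. Hence
$w\geq\log(r/r_0)$, and $\{w\leq\tau+2\}$ has distance at least $1$
from $\partial B$. Next choose a small $d_0>0$ such that
$d\coloneqq\dist(U,\cdot)$ is smooth on the closed collar
$\{d\leq d_0\}\setminus U$, and $c>0$ such that $\Delta d\leq c$ there.
With $\ell\coloneqq c/(p-1)$, the function
$$
\frac{e^{-\ell d}-e^{-\ell d_0}}{1-e^{-\ell d_0}}
$$
is $p$-subharmonic on the collar, and therefore lies below $u$. So, for
$p$ close to $1$, we have $Q\leq2c$ on $\partial U$, and
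$w\leq cd+1/2$ where $d\leq d_0/2$. Thus $\{1\leq w\leq\tau+2\}$ stays
in a fixed compact subset of $B\setminus\overline U$. On such a set $Q$
is bounded uniformly as $p\to1$, by the interior gradient estimate of
Kotschwar and Ni \cite[Thm.~1.1]{kotschwar-ni}.

Below, integrals of functions on $M$ are taken over $B\setminus U$
unless indicated otherwise. By \eqref{eq:w}, for every $\mathcal C^1$
function $\xi$ on $[0,\infty)$,
\begin{equation}\label{eq:xi}
\diver\big(\xi(w)Q^{p-2}\nabla w\big)=(\xi'+\xi)(w)\,Q^p.
\end{equation}
Let $\phi$ be continuous with compact support in $[0,\infty)$. Taking
$\xi(t)=-e^{-t}\int_t^\infty\phi(s)e^sds$ gives
\begin{equation}\label{eq:flux}
\int\phi(w)Q^p=P_p\int_0^\infty\phi(t)e^t\,dt,
\end{equation}
where
$
P_p\coloneqq\int_{\partial U}Q^{p-1}=(p-1)^{p-1}\int|\nabla u|^p.
$
We claim that $P_p\to P$ as $p\to1$. Intersecting a set with a ball
does not increase its perimeter. So, by the coarea formula, $P$ is the
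infimum of $\int|\nabla f|$ over Lipschitz functions $f$ which equal
$1$ on $U$ and $0$ outside $B$. Among these functions $u$ minimizes
$\int|\nabla f|^p$, which gives $\limsup P_p\leq P$. H\"older's
inequality applied to $P\leq\int|\nabla u|$ gives $\liminf P_p\geq P$.

\emph{Step 2: An integral inequality.} Where $Q>0$, let
$\nu\coloneqq\nabla w/Q$, let $A$ and $H$ refer to the level sets of
$w$, and set $Y\coloneqq H\nu-\nabla_\nu\nu$. Recall that
$\nabla_\nu\nu$ is the tangential part of $\nabla\log Q$. By
\eqref{eq:w} and the Ricci identity,
$$
(p-1)\,\partial_\nu\log Q=Q-H,
\qquad\quad
\diver Y=H^2-|A|^2-\Ric(\nu,\nu).
$$
In particular
$(p-1)\langle\nabla\log Q,Y\rangle\leq H(Q-H)\leq Q^2/4$. Since
$|A|^2\geq H^2/m\geq(2HQ-Q^2)/m$, we obtain
$$
\diver(Q^{p-1}Y)\leq\Big(1-\frac2m\Big)Q^pH+\frac1mQ^{p+1}+mb^2Q^{p-1}.
$$
To deal with critical points, let
$\chi\coloneqq\chi_0(Q/\varepsilon)$, where $\chi_0$ is smooth and
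nondecreasing, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$.
Then
$\langle\nabla\chi,Q^{p-1}Y\rangle\leq C\varepsilon^{p+1}/(p-1)$. Let
$\zeta\geq0$ be smooth with compact support in $[0,\tau+2)$, and set
$\xi\coloneqq\zeta'+(1-2/m)\zeta$. Integrating the divergence of
$\zeta(w)\chi Q^{p-1}Y$ yields, as $\varepsilon\to0$,
$$
-\int\xi(w)\chi Q^pH
\leq
\zeta(0)(2c)^{p-1}mPh
+\int\zeta(w)\Big(\frac1mQ^{p+1}+mb^2Q^{p-1}\Big)+o(1).
$$
Set $G\coloneqq\int_0^Q\chi_0(s/\varepsilon)\,ds$. Then
$
\chi Q^pH=\chi Q^{p+1}-(p-1)Q^{p-1}\partial_\nu G.
$
We integrate the last term by parts, using \eqref{eq:xi}. Since
$G\to Q$ uniformly,
$$
\lim_{\varepsilon\to0}\int\xi(w)\chi Q^pH
=\int\big(p\xi+(p-1)\xi'\big)(w)\,Q^{p+1}
+(p-1)\xi(0)\int_{\partial U}Q^p.
$$
Furthermore, $Q^{p-1}\leq1+(p-1)Q^p$ by Young's inequality. Together
with \eqref{eq:flux}, these relations show that, as $p\to1$,
\begin{equation}\label{eq:weak}
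-\int\Big(p\xi+(p-1)\xi'+\frac\zeta m\Big)(w)\,Q^{p+1}
\leq\zeta(0)\,mPh+mb^2\int\zeta(w)+o(1).
\end{equation}

\emph{Step 3: The limit.} First choose $\zeta$ equal to $e^{-2t}$ on
$[0,\tau+1]$. On that interval
$-(p\xi+(p-1)\xi'+\zeta/m)\geq e^{-2t}/2$ when $p\leq3/2$. Since $Q$ is
uniformly bounded on $\{\tau+1\leq w\leq\tau+2\}$, \eqref{eq:weak}
shows that $\int_{\{w\leq\tau+1\}}Q^{p+1}$ stays bounded. So, along a
sequence $p\to1$, the pushforwards by $w$ of $d\mathrm{vol}$ and
$Q^{p+1}d\mathrm{vol}$ converge weakly on $[0,\tau+1]$ to finite
measures $\alpha$ and $\beta$. Set
$$
V(t)\coloneqq|U|+\alpha([0,t]).
$$
Now let $\phi\geq0$ be smooth with compact support in $(0,\tau)$, and
take $\zeta(t)=e^{-\gamma t}\int_t^\infty\phi$. Then
$\xi+\zeta/m=-e^{-\gamma t}\phi$, and \eqref{eq:weak} becomes in the
limit
$$
\int_0^\tau\phi(t)e^{-\gamma t}\,d\beta(t)
\leq\int_0^\tau\phi(t)\Big(mPh+mb^2\int_{[0,t]}e^{-\gamma s}d\alpha(s)\Big)dt.
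$$
Hence $\beta$ has a density $\mu$ on $(0,\tau)$, and \eqref{eq:mu}
follows after an integration by parts. By H\"older's inequality,
$$
\int\phi(w)Q^p
\leq\Big(\int\phi(w)Q^{p+1}\Big)^{\frac p{p+1}}\Big(\int\phi(w)\Big)^{\frac1{p+1}}.
$$
So \eqref{eq:flux} gives
$(P\int\phi e^tdt)^2\leq\int\phi\,d\beta\int\phi\,d\alpha$.
Concentrating $\phi$ at a point yields the second inequality in
\eqref{eq:V}. Finally, the sets $E_t\coloneqq U\cup\{w<t\}$ satisfy
$|E_t|\to V(t)$ for almost every $t$. By Theorem~\ref{thm:iso}, the
coarea formula, and Young's inequality,
$$
\int_0^\tau\phi(t)V_a^{-1}(|E_t|)\,dt
\leq\int\phi(w)Q
\leq\int\phi(w)(Q^p+p-1)
\longrightarrow P\int_0^\tau\phi(t)e^t\,dt.
$$
This gives the first inequality in \eqref{eq:V}.
\end{proof}

\subsection{Comparison with the isoperimetric profile}
The second inequality in \eqref{eq:V} says that a hypersurface with
small total mean curvature sweeps out volume quickly. This observation
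has been used for volume comparison under scalar curvature bounds, as
in \cite{brendle-chodosh}. Here we play it against the first inequality
in \eqref{eq:V}.

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Set $v(t)\coloneqq V_a(Pe^t)$, and
$$
k(t)\coloneqq e^{t/m}q(Pe^t)=\sqrt{\rho(P)^{-2}+a^2e^{2t/m}},
\qquad
J(t)\coloneqq\int_0^t\frac{e^{2s/m}}{mk(s)}\,ds.
$$
Then $q\leq k(t)\leq qe^{t/m}$, and
\begin{equation}\label{eq:kJ}
k=q+a^2J,
\qquad
e^{-\gamma t}v'=PJ',
\qquad
J(\tau)\leq\frac{e^{2\tau/m}-1}{2q}.
\end{equation}
By \eqref{eq:V}, we may replace $V$ by $v$ in \eqref{eq:mu}. The
expression in parentheses then equals $v(0)-|U|+PJ(t)$. By
\eqref{eq:profile}, $v(0)-|U|=\eta v(0)\leq\eta P/(mq)$. So, for almost
every $t$,
\begin{equation}\label{eq:upper}
\frac{e^{-\gamma t}\mu(t)}{mP}\leq h+\frac{b^2\eta}{mq}+b^2J(t).
\end{equation}
We may assume that $\eta<e^\tau-1$, since otherwise the right side of
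\eqref{eq:flow} is negative. Fix $\varepsilon$ with
$\eta/(e^\tau-1)<\varepsilon<1$. We claim that
\begin{equation}\label{eq:lower}
\frac{e^{-\gamma t}\mu(t)}{mP}>(1-\varepsilon)k(t)
\end{equation}
on a set of positive measure. Otherwise
$\mu(t)\leq(1-\varepsilon)mPe^tq(Pe^t)$ almost everywhere. Then
\eqref{eq:V} gives $V'\geq(1+\varepsilon)v'$, and therefore
$$
(1+\varepsilon)\big(v(\tau)-v(0)\big)
\leq v(\tau)-|U|=v(\tau)-v(0)+\eta v(0).
$$
But $v'\geq v$ by \eqref{eq:profile}, so
$v(\tau)-v(0)\geq(e^\tau-1)v(0)$. This contradicts the choice of
$\varepsilon$. Thus there is a time $t$ at which both \eqref{eq:upper}
and \eqref{eq:lower} hold. By \eqref{eq:kJ},
$$
h\geq q-\varepsilon k(t)-\frac{b^2\eta}{mq}-(b^2-a^2)J(t).
$$
Inserting the upper bounds for $k$ and $J$, and letting
$\varepsilon\to\eta/(e^\tau-1)$, we obtain \eqref{eq:flow}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
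\section{A Diameter Bound}\label{sec:diameter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to control the term $\eta q^2$ in \eqref{eq:flow2} when
$b\rho$ is small. We normalize $\rho=1$, and first rule out long
hypersurfaces. Such a hypersurface can be cut at little cost into two
pieces of comparable area, and Proposition~\ref{prop:flow} applies to
each piece.

\begin{lemma}\label{lem:diameter}
Suppose that $b\leq10^{-4}/n$. Let $\Gamma\subset M$ be a convex
hypersurface with $\rho=1$ and $h\leq1+1/(100m)$. Then
$\diam(\Gamma)\leq4000n$.
\end{lemma}

\begin{proof}
Let $U\subset\Omega$ be a smooth domain. By Lemma~\ref{lem:enclosing},
$\rho(P(U))\leq1$. Apply Proposition~\ref{prop:flow} with $a=0$ and
$\tau=4m$. Then $q\geq1$, and the error terms in \eqref{eq:flow} add up
to at most $q/(100m)$. Using Lemma~\ref{lem:enclosing} again, we find
that
\begin{equation}\label{eq:piece}
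\frac1{|\Gamma|}\int_{\partial U}H^+
\geq\Big(m-\frac1{100}\Big)
\left(\frac{|\Gamma\cap\overline U|}{|\Gamma|}\right)^{1-\frac1m}.
\end{equation}
Suppose that $L\coloneqq\diam(\Gamma)/2>2000n$. Then
$\kappa\coloneqq n/L+mb<10^{-3}$. Of two points of $\Gamma$ at distance
$2L$, at least one, say $y$, has the property that
$r\coloneqq\dist(y,\cdot)\geq L$ on half of the area of $\Gamma$. So
the function $r$ on $\Gamma$ has a median $s_0\geq L$. By convexity,
$\cos\theta\coloneqq\langle\nabla r,\nu\rangle\geq0$ on $\Gamma$.

The field $X\coloneqq\min\{r/L,1\}\nabla r$ is the gradient of a convex
function. So \eqref{eq:comparison} gives
$\diver_\Gamma X\leq\kappa$ and $\diver X\leq\kappa$. Set
$d\coloneqq1/(8\kappa)$ and
$\Gamma_0\coloneqq\Gamma\cap\{s_0\leq r\leq s_0+d\}$. Let $\phi$ be the
continuous function which equals $1$ on $[0,s_0]$, vanishes on
$[s_0+d,\infty)$, and is linear in between. Apply \eqref{eq:first} to
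$\phi(r)X$, and the divergence theorem to $X$ on $\Omega$. Since
$H\cos\theta\geq0$, and $|\Omega|\leq|\Gamma|/n$ by
Theorem~\ref{thm:iso}, we obtain
$$
\int_{\Gamma_0}\sin^2\theta\leq d\kappa|\Gamma|,
\qquad\qquad
\int_{\Gamma_0}\cos\theta\leq\kappa|\Omega|\leq\kappa|\Gamma|.
$$
As $\sin^2\theta+\cos\theta\geq1$, it follows that
$|\Gamma_0|\leq|\Gamma|/4$. By the coarea formula and Sard's theorem,
there is $s\in(s_0,s_0+d)$ such that the sphere $\{r=s\}$ is transverse
to $\Gamma$, and
$$
|\Gamma\cap\{r=s\}|+|\Omega\cap\{r=s\}|\leq\frac{2|\Gamma|}d=16\kappa|\Gamma|,
$$
where the measures on the left have dimensions $m-1$ and $m$. This
sphere divides the area of $\Gamma$ into fractions
$x_1,x_2\in[1/4,3/4]$.

Let $U_1$ and $U_2$ be the smooth domains obtained from the interiors
of $\Omega\cap\{r<s\}$ and $\Omega\cap\{r>s\}$ by rounding off their
edges from the inside. As the rounding radius tends to zero, each edge
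contributes at most $\pi|\Gamma\cap\{r=s\}|$ to the integral of $H^+$.
The spherical face has $H\leq\kappa$ as a part of $\partial U_1$, and
$H\leq0$ as a part of $\partial U_2$. So adding the inequalities
\eqref{eq:piece} for $U_1$ and $U_2$ gives, in the limit,
$$
mh+32\pi\kappa
\geq\Big(m-\frac1{100}\Big)\Big(x_1^{1-\frac1m}+x_2^{1-\frac1m}\Big)
\geq\Big(m-\frac1{100}\Big)\Big(\frac43\Big)^{\frac1m}
\geq m+\frac15.
$$
But the left side is at most $m+0.12$, which is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of Deficits in Euclidean Space}\label{sec:euclid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\Gamma=\partial\Omega$ is a \emph{strictly convex}
hypersurface in $\R^n$, i.e., $A>0$. Its Minkowski deficit and its
isoperimetric deficit are
$$
\delta\coloneqq h\rho-1,
\qquad\qquad
\eta\coloneqq1-\frac{|\Omega|}{\omega_n\rho^n}.
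$$
Both are scale invariant and nonnegative. For stability results
concerning these deficits, see
\cite{fuglede,groemer-schneider,glaudo}. What we need is a linear
comparison between them, with a constant which is polynomial in $n$.

\begin{proposition}\label{prop:euclid}
Every strictly convex hypersurface in $\R^n$ satisfies
$\eta\lesssim\delta$.
\end{proposition}

We will use the quadratic Alexandrov--Fenchel inequality
\cite{schneider} in the equivalent forms
\begin{equation}\label{eq:AF}
\fint_\Gamma\big(H^2-|A|^2\big)\leq m(m-1)h^2,
\qquad
\fint_\Gamma(H-mh)^2\leq\frac m{m-1}\fint_\Gamma|A^\circ|^2,
\end{equation}
where $A^\circ$ is the traceless part of $A$. Call $\Gamma$
\emph{normalized} if
$$
\rho=1,
\qquad
\delta\leq\frac1{100m},
\qquad
A\leq\Big(\frac m2-\frac14\Big)I.
$$
Then $\diam(\Gamma)\lesssim1$, by Lemma~\ref{lem:diameter} with $b=0$.
Let $x$ be the position vector, $x^\top$ be its tangential part, and set
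$$
s\coloneqq\langle x,\nu\rangle,
\qquad
T\coloneqq|x^\top|^2,
\qquad
z\coloneqq\frac{|x|^2-1}2.
$$
On $\Gamma$ we have $\nabla_\Gamma z=x^\top$,
$\nabla^2_\Gamma z=I-sA$, and $\nabla_\Gamma s=Ax^\top$. When $\rho=1$,
the divergence theorem gives
\begin{equation}\label{eq:basic}
\fint_\Gamma s=1-\eta,
\qquad\qquad
\fint_\Gamma Hs=m.
\end{equation}

\subsection{Weighted Minkowski identities}
First we bound $\eta$ in terms of the distance of $\Gamma$ from the
unit sphere.

\begin{lemma}\label{lem:static}
If $\Gamma$ is normalized and $0\in\Omega$, then
$$
\eta\lesssim\delta+\Big(\fint_\Gamma z\Big)^++\fint_\Gamma z^2.
$$
\end{lemma}

\begin{proof}
Set $\psi\coloneqq1-s$. Multiply $\Delta_\Gamma z=m-Hs$ by each of the
weights $\psi$, $z$, $T$, and integrate by parts. This gives
\begin{align}
\fint\psi(m-Hs)&=\fint\langle Ax^\top,x^\top\rangle,\label{eq:w1}\\
\fint Hsz&=m\fint z+\fint T,\label{eq:w2}\\
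\fint s\big(HT+2\langle Ax^\top,x^\top\rangle\big)&=(m+2)\fint T.\label{eq:w3}
\end{align}
By \eqref{eq:basic}, $\fint\psi=\eta$ and $\fint H\psi=m\delta$. Since
$s\psi\leq\psi$, \eqref{eq:w1} yields
\begin{equation}\label{eq:etaT}
\eta\leq\delta+\frac12\fint T.
\end{equation}
Next, $s^2+T=1+2z$ shows that $\psi=(\psi^2+T)/2-z$. Also
$z=sz+\psi z\leq sz+(\psi^2+z^2)/2$. So $\psi\geq T/2-sz-z^2/2$, and
\eqref{eq:w2} gives
$$
m\delta\geq\frac12\fint HT-\fint T-m\fint z-\frac12\fint Hz^2.
$$
Now we use \eqref{eq:w3}. Since $s\leq|x|\leq1+|z|$,
$2\langle Ax^\top,x^\top\rangle\leq(m-1/2)T$, and $H+m\leq m^2$,
$$
\fint HT\geq\frac52\fint T-m^2\fint|z|T.
$$
Combining the last two displays, we obtain
$$
\frac14\fint T\leq m\delta+m\fint z+m^2\fint\big(z^2+|z|T\big).
$$
Finally, $m^2|z|T\leq T/8+2m^4z^2T$ and $T\lesssim1$. So
$\fint T\lesssim\delta+(\fint z)^++\fint z^2$, and \eqref{eq:etaT}
completes the proof.
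\end{proof}

\subsection{Distance from a sphere}
To estimate the terms involving $z$, we run inverse mean curvature flow
for a short time. This makes $\Gamma$ nearly umbilic on average, while
no point travels far.

\begin{lemma}\label{lem:dynamic}
There is $\varepsilon_0\gtrsim1$ with the following property. If
$\Gamma$ is normalized and $0<\varepsilon\leq\varepsilon_0$, then the
origin may be chosen in $\Omega$ so that
$$
\Big(\fint_\Gamma z\Big)^++\fint_\Gamma z^2
\lesssim\frac\delta\varepsilon+\sqrt\varepsilon\,\eta.
$$
\end{lemma}

\begin{proof}
Assume that $\varepsilon\leq1/4$. Let
$X\colon\Gamma\times[0,\infty)\to\R^n$ be the inverse mean curvature
flow of $\Gamma$. It is smooth, and its hypersurfaces
$\Gamma_t=\partial\Omega_t$ are strictly convex \cite{urbas}. Their
area element is $e^t$ times the initial one, so averages commute with
$\partial_t$. Set $x\coloneqq e^{-t/m}X$, and let $A$, $H$, $s$, $z$
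refer to these rescaled hypersurfaces, which have $\rho=1$. Their
deficits are denoted by $\delta_t$ and $\eta_t$. The standard evolution
equations are
$$
\partial_tx=\frac\nu H-\frac xm,
\qquad\qquad
\partial_tH=-\Delta\frac1H-\frac{|A^\circ|^2}H.
$$
Hence $H\leq m^2$ at all times, by the maximum principle, and
$\delta_t'=-\fint|A^\circ|^2/(mH)$. Since $\delta_t\geq0$, there is a
time $\tau\in[0,\varepsilon]$ at which
$\fint|A^\circ|^2\leq m^3\delta/\varepsilon$. By \eqref{eq:AF} and
$\delta_\tau\leq\delta$,
\begin{equation}\label{eq:umbilic}
\fint|A-I|^2\lesssim\frac\delta\varepsilon
\qquad\text{at time }\tau.
\end{equation}
Place the origin at the barycenter of $\Gamma_\tau$. From now on
$0\leq t\leq\tau$.

\emph{Step 1: The trajectories are short.} Set
$\Lambda\coloneqq\diam(\Gamma)$ and
$L\coloneqq\Lambda/\sqrt\varepsilon$. For each $y\in\Gamma$, the ball
of radius $L$ centered at $y-(L-\Lambda\sqrt\varepsilon)\nu(y)$
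contains $\Omega$, because
$\Lambda^2+(L-\Lambda\sqrt\varepsilon)^2\leq L^2$. By the comparison
principle, the concentric ball of radius $Le^{t/m}$ contains
$\Omega_t$. So the support functions of $\Omega_t$ and $\Omega$ differ
by at most
$$
d\coloneqq2\Lambda\sqrt\varepsilon.
$$
Consider a trajectory $X=X(t)$, $t>0$. Let $y$ be the point of $\Omega$
nearest to $X$, and $f\coloneqq|X-y|\leq d$. By Blaschke's rolling
theorem, $\Omega$ contains the ball of radius $1/m$ centered at
$y-\nu(y)/m$. This ball lies in $\Omega_t$, so the normal $\nu$ of
$\Gamma_t$ at $X$ satisfies $(f+1/m)\langle\nu(y),\nu\rangle\geq1/m$.
Since $f'=e^{t/m}\langle\nu(y),\nu\rangle/H$, it follows that
\begin{equation}\label{eq:short}
\int_0^\tau\frac{dt}H\leq d(1+md)\lesssim\sqrt\varepsilon.
\end{equation}

\emph{Step 2: The origin lies in $\Omega$.} For a unit vector $e$, the
function $\langle X,e\rangle$ has mean zero on $\Gamma_\tau$. So
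$$
\max_{\Gamma_\tau}\langle X,e\rangle
\geq\frac12\fint_{\Gamma_\tau}|\langle X,e\rangle|
\geq\frac12\fint_{\Gamma_\tau}\langle X,e\rangle\langle\nu,e\rangle
=\frac{|\Omega_\tau|}{2|\Gamma_\tau|}
\geq\frac1{2mn},
$$
where the last inequality holds since $\Omega_\tau$ contains a ball of
radius $1/m$. Choose $\varepsilon_0$ so that $d<1/(2mn)$. Then the
support function of $\Omega$ is positive. Thus $0\in\Omega$, $s>0$, and
$|x|\lesssim1$ throughout $[0,\tau]$.

\emph{Step 3: The final time.} A convex hypersurface has nonnegative
Ricci curvature. If it lies in a ball of radius $R$, then it is a
$1$-Lipschitz image of the boundary of that ball, and so has intrinsic
diameter at most $\pi R$. Hence its first nonzero Laplace eigenvalue is
at least $R^{-2}$ \cite{zhong-yang}. At time $\tau$, the map $x-\nu$
has mean zero and differential $I-A$. So \eqref{eq:umbilic} gives
$\fint|x-\nu|^2\lesssim\delta/\varepsilon$ at that time. Set
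$Z(t)\coloneqq\fint z$. At all times, by \eqref{eq:basic},
\begin{equation}\label{eq:xnu}
\fint|x-\nu|^2=2Z+2\eta_t,
\end{equation}
and $2|z|=|\langle x-\nu,x+\nu\rangle|\lesssim|x-\nu|$. Therefore
\begin{equation}\label{eq:final}
Z^++\fint z^2\lesssim\frac\delta\varepsilon
\qquad\text{at time }\tau.
\end{equation}

\emph{Step 4: Back to the initial time.} Set
$$
W\coloneqq\fint\frac{(m-H)^2}{mH}=\fint\frac mH-1+\delta_t.
$$
Differentiating the enclosed volume gives
$-\eta_t'=\frac nm(W+\eta_t-\delta_t)$. Hence
\begin{equation}\label{eq:W}
\eta_t+\int_0^tW\leq\eta+\delta.
\end{equation}
We have $\partial_tz=s/H-|x|^2/m$. Since $s>0$, the Cauchy--Schwarz
inequality and \eqref{eq:basic} give $\fint s/H\geq(1-\eta_t)^2/m$. So
$Z'\geq-2(\eta_t+Z)/m$. Integrating this from $t$ to $\tau$, and using
\eqref{eq:final} and \eqref{eq:W}, we obtain
\begin{equation}\label{eq:Z}
Z(t)^+\lesssim\frac\delta\varepsilon+\varepsilon\eta.
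\end{equation}
Then \eqref{eq:xnu} shows that
$\fint|x-\nu|^2\lesssim\delta/\varepsilon+\eta$ throughout $[0,\tau]$.
Next write
$$
\partial_tz=s\,\frac{m-H}{mH}+\frac{\langle x,\nu-x\rangle}m.
$$
By the Cauchy--Schwarz inequality, along each trajectory
$$
\big(z(\tau)-z(0)\big)^2
\lesssim\int_0^\tau\frac{dt}H\int_0^\tau\frac{(m-H)^2}{mH}\,dt
+\varepsilon\int_0^\tau|x-\nu|^2\,dt.
$$
We average this over $\Gamma$, and use \eqref{eq:short},
\eqref{eq:final} and \eqref{eq:W}. It follows that
$\fint z^2\lesssim\delta/\varepsilon+\sqrt\varepsilon\,\eta$ at time
$0$. Together with \eqref{eq:Z}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euclid}]
If $\Gamma$ is normalized, then Lemmas~\ref{lem:static} and
\ref{lem:dynamic} give
$\eta\leq n^C(\delta/\varepsilon+\sqrt\varepsilon\,\eta)$ for all
$\varepsilon\leq\varepsilon_0$. Choosing
$\varepsilon\coloneqq\min\{\varepsilon_0,n^{-2C}/4\}$ yields
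$\eta\lesssim\delta$.

In general we may assume that $\rho=1$, and, since $\eta\leq1$, that
$\delta\leq1/(100m)$. Let $\Omega^t$ be the outer parallel body of
$\Omega$ at distance $t$, and $\rho(t)$ be the area radius of its
boundary. The Minkowski deficit of $\partial\Omega^t$ is $\rho'(t)-1$,
and $\rho(t)$ is concave by \eqref{eq:AF}. So
$1\leq\rho'(t)\leq1+\delta$, and
$$
\frac d{dt}\big(\omega_n\rho(t)^n-|\Omega^t|\big)
=|\partial\Omega^t|\big(\rho'(t)-1\big)\geq0.
$$
Take $t\coloneqq20/n$, and let $\widetilde\delta$, $\widetilde\eta$ be
the deficits of
$\widetilde\Gamma\coloneqq\rho(t)^{-1}\partial\Omega^t$. Then
$\widetilde\delta\leq\delta$, and
$\eta\leq\rho(t)^n\widetilde\eta\leq e^{40}\widetilde\eta$. The
principal curvatures of $\widetilde\Gamma$ are at most
$$
\frac{\rho(t)}t\leq\frac n{20}+1+\delta\leq\frac m2-\frac14,
$$
since $m\geq3$. So $\widetilde\Gamma$ is normalized, and
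$\widetilde\eta\lesssim\widetilde\delta$, which completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small Hypersurfaces and the Main Results}\label{sec:small}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we transfer Proposition~\ref{prop:euclid} to $M$, and then prove
the results stated in the introduction.

\subsection{Small hypersurfaces}
A coordinate chart need not preserve convexity. We repair this by a
radial map, once we know that $\Omega$ is not too thin.

\begin{proposition}\label{prop:small}
Suppose that $b>0$. Let $\Gamma=\partial\Omega\subset M$ be a convex
hypersurface with $\rho=1$ and $h\leq1+b^2$. Then
$1-|\Omega|/\omega_n\lesssim b^2$.
\end{proposition}

\begin{proof}
We may assume that $b\leq n^{-C_0}$, where the absolute constant $C_0$
is as large as we wish, for otherwise there is nothing to prove. By
Lemma~\ref{lem:diameter}, $\Omega$ lies in the ball $B$ of radius
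$5000n$ about a point $o\in\Omega$.

\emph{Step 1: Coordinates.} We use almost linear coordinates, as in
Jost and Karcher \cite{jost-karcher}. Let $e_i$ be an orthonormal basis
of $T_oM$, and define $F\colon B\to\R^n$ by
$$
F^i\coloneqq\frac14\Big(\dist\big(\exp_o(-e_i),\cdot\big)^2
-\dist\big(\exp_o(e_i),\cdot\big)^2\Big).
$$
Then $\nabla F^i(o)=e_i$. By \eqref{eq:comparison}, and integration
along geodesics from $o$,
\begin{equation}\label{eq:F}
|\nabla^2F^i|\lesssim b^2,
\qquad\qquad
\langle\nabla F^i,\nabla F^j\rangle=\delta_{ij}+O(b^2).
\end{equation}
If $x$ and $\exp_x(v)$ lie in $B$, then
\begin{equation}\label{eq:taylor}
F(\exp_x(v))-F(x)=dF(v)+O(b^2|v|^2).
\end{equation}
So $F$ is an embedding. Set $\Omega'\coloneqq F(\Omega)$ and
$\Gamma'\coloneqq F(\Gamma)$, and let $\nu'$, $A'$, $H'$ refer to
$\Gamma'\subset\R^n$. By \eqref{eq:F}, for $v$ tangent to $\Gamma$,
$$
\big\langle A'dF(v),dF(v)\big\rangle
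=\big(1+O(b^2)\big)\langle Av,v\rangle+O(b^2|v|^2).
$$
Since $A\geq0$, it follows that
\begin{equation}\label{eq:transfer}
\frac{|\Omega'|}{|\Omega|}=1+O(b^2),
\qquad
\frac{|\Gamma'|}{|\Sph^m|}=1+O(b^2),
\qquad
\fint_{\Gamma'}H'\leq m+O(b^2).
\end{equation}
Furthermore, there is a number $0<\sigma\lesssim b^2$ such that
\begin{equation}\label{eq:almost}
A'\geq-\sigma I,
\qquad\quad
\langle y-x,\nu'(x)\rangle\leq\sigma
\quad\text{for }x\in\Gamma',\ y\in\Omega',
\end{equation}
where the second inequality follows from \eqref{eq:taylor} and the
convexity of $\Omega$. In particular, the operator norm of $A'$
satisfies $\|A'\|\leq H'+(m+1)\sigma$.

\emph{Step 2: The width.} Suppose that, after a translation,
$0\leq\langle x,e\rangle\leq w$ on $\Omega'$ for some unit vector $e$.
We claim that $w\gtrsim1$. Set $f\coloneqq\langle\nu',e\rangle$. Then
$\fint_{\Gamma'}f=0$, and \eqref{eq:first} applied to
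$\langle x,e\rangle e$ gives
$$
\fint_{\Gamma'}(1-f^2)\leq w\fint_{\Gamma'}|H'|\leq2mw.
$$
Hence, for $0<\theta\leq3/2$, each of the two sets
$D=\{\pm f>\sin\theta\}\subset\Gamma'$ satisfies
$$
\int_D|f|\geq(1-Cmw)\frac{|\Gamma'|}2.
$$
We may assume that the right side is positive. The orthogonal
projection $D\to e^\perp$ is a local diffeomorphism with Jacobian
$|f|$, and $f$ has constant sign on $D$. So, for almost every $\theta$,
its multiplicity function $N$ has total variation at most
$|\partial D|$, and $\int N=\int_D|f|$. Since $N$ is integer valued,
the Sobolev inequality in $\R^m$ yields
$$
|\partial D|\geq m\,\omega_m^{\frac1m}\Big(\int_D|f|\Big)^{1-\frac1m}.
$$
Where $|f|<1$ we have $|\nabla\arcsin f|\leq\|A'\|$. We apply the
coarea formula to $\arcsin f$ over the levels in $[-3/2,3/2]$, and
divide by $m|\Gamma'|$. By \eqref{eq:transfer}, this gives
$$
1+O(b^2)\geq\frac32\left(\frac{2\omega_m}{|\Sph^m|}\right)^{\frac1m}(1-Cmw).
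$$
For $m\geq3$,
$$
\frac{|\Sph^m|}{2\omega_m}
=m\int_0^{\pi/2}\sin^{m-1}\theta\,d\theta
\leq\frac{\pi m}4\leq\Big(\frac43\Big)^m.
$$
So $1+O(b^2)\geq\frac98(1-Cmw)$, which proves the claim.

\emph{Step 3: Restoring convexity.} By Step 2 and John's theorem, the
convex hull of $\Omega'$ contains a ball of radius $r\gtrsim1$. Place
the origin at its center. Then $|x|\lesssim1$ on $\Omega'$, and
\eqref{eq:almost} gives $\langle x,\nu'\rangle\geq r-\sigma\geq r/2$ on
$\Gamma'$. Set $c\coloneqq2\sigma/r\lesssim b^2$. With respect to the
hyperbolic metric $(1-c|x|^2)^{-2}|dx|^2$, the shape operator of
$\Gamma'$ is a positive multiple of
$$
A'+\frac{2c\langle x,\nu'\rangle}{1-c|x|^2}\,I\geq\sigma I.
$$
The map $\Psi(x)\coloneqq x/(1+c|x|^2)$ passes from the Poincar\'e
model to the Klein model, and so takes the geodesics of this metric to
straight lines. Hence $\Psi(\Gamma')$ has positive definite Euclidean
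shape operator. By Hadamard's theorem it is a strictly convex
hypersurface. The map $\Psi\circ F$ still satisfies \eqref{eq:F}, so
\eqref{eq:transfer} holds for $\Psi(\Gamma')$ and $\Psi(\Omega')$ as
well. Thus $\Psi(\Gamma')$ has area radius $1+O(b^2)$ and Minkowski
deficit $O(b^2)$. By Proposition~\ref{prop:euclid}, its isoperimetric
deficit is $O(b^2)$. Therefore $|\Omega|=(1+O(b^2))\,\omega_n$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $b=0$, then $M=\R^n$, and \eqref{eq:main} is the classical
inequality. So let $b>0$. After rescaling the metric we may assume that
$\rho=1$. Set $q\coloneqq\sqrt{1+a^2}$ and
$\eta\coloneqq1-|\Omega|/V_a(|\Gamma|)$. We may also assume that
$h\leq q$, since otherwise \eqref{eq:main} is clear. Then
$h\leq1+b^2$. By \eqref{eq:profile} and Proposition~\ref{prop:small},
$$
\eta\leq1-\frac{|\Omega|}{\omega_n}\lesssim b^2.
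$$
Since $\eta\leq1$, it follows that
$\eta q^2\leq\eta+b^2\leq n^{C_1}b^2$, for an absolute constant $C_1$.
By Lemma~\ref{lem:enclosing}, \eqref{eq:flow2} holds with the present
$h$, $q$, and $\eta$. Take $\tau\coloneqq C_2\log n$. Since $m\geq3$,
$$
\frac{2e^{\tau/m}}{e^\tau-1}\,\eta q^2
\leq4n^{C_1-2C_2/3}\,b^2\leq\frac{b^2}{2m},
$$
if the absolute constant $C_2$ is large enough. Finally, $\tau/m$ is
bounded independently of $n$, so $e^{2\tau/m}-1\leq C(\log n)/n$. Thus
\eqref{eq:flow2} yields \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinched}]
Let $c_n\coloneqq C(\log n)/n$ be the coefficient in \eqref{eq:main},
and set
$$
\lambda_n\coloneqq\frac1{1+c_n}\Big(\frac8{3m}+c_n\Big).
$$
Since $m\geq3$, we have $1-\lambda_n\geq1/(9+9c_n)$. So $\lambda_n$
satisfies both of the stated bounds. With $a^2=\lambda_nb^2$,
\eqref{eq:main} reads
$$
h^2\geq\frac1{\rho^2}+\frac{b^2}{6m}.
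$$
Hence $h>1/\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
By Theorem~\ref{thm:iso}, $|\Gamma|\geq|\partial B|$. So the first
claim follows from Theorem~\ref{thm:pinched}. The outer parallel
hypersurfaces of $\Gamma$ are smooth and convex, and along this family
$d\rho/dt=h\rho>1$. This gives the second claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Notes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{note}
For a fixed pinching, convexity is needed only at scales which are
exponentially small in $n$. Suppose that $a^2=\lambda b^2>0$, where
$\lambda m\geq24$, and take $\tau\coloneqq\lambda m/4$ in
\eqref{eq:flow2}. Since $e^{\lambda/2}-1\leq2\lambda/3$, we obtain, with
$\rho=\rho(P)$,
$$
h^2\geq\frac1{\rho^2}+\frac{a^2}4-3e^{-\lambda m/4}\Big(\frac1{\rho^2}+a^2\Big).
$$
So every smooth domain $U$ with $a\rho(P(U))\geq4e^{-\lambda m/8}$
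satisfies
$$
\int_{\partial U}H^+\geq m\,|\Sph^m|^{\frac1m}P(U)^{1-\frac1m}.
$$
In particular, \eqref{eq:M} holds for all outward minimizing
hypersurfaces above that scale, since for these $H\geq0$ and
$P(U)=|\partial U|$.
\end{note}

\begin{note}
We have made no attempt to optimize the absolute constants, and the
values which the proof gives are large. The factor $\log n$ is the time
which the flow needs to damp the initial isoperimetric deficit by a
power of $n$. It would remain even if the constant in
Proposition~\ref{prop:small} were independent of $n$, since one would
still have to balance $e^{-\tau}$ against $\tau/m$ in \eqref{eq:flow2}.
\end{note}

\begin{note}\label{note:obstruction}
Our method does not remove the pinching hypothesis. Both sides of
\eqref{eq:M} depend only on the metric of $\Omega$, but the flow passes
through the exterior of $\Omega$, where negative Ricci curvature
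increases the total mean curvature. We pay for this with the term $a^2$
in the isoperimetric profile. When $a=0$, Theorem~\ref{thm:main} gives
only $h^2\geq\rho^{-2}-Cb^2(\log n)/n$. To prove \eqref{eq:M} in general
along these lines, one would need an isoperimetric inequality which
improves according to the curvature that the flow actually meets.
\end{note}

\end{document}
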